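\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\mca}[1]{\mathcal{#1}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Map}{Map}

\title{On a torsion refinement of the chromatic Floyd theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a cyclic $p$-group acting on a finite complex, Kuhn and Lloyd bound the rank of the $n$-th Morava K-theory of the fixed point set by the rank of the $(n+1)$-st Morava K-theory of the complex.
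We show that the inequality already holds for the connective theories modulo $v_n^j$ and $v_{n+1}^j$, for every $j$.
The case $j=1$ is the theorem of Floyd, and the limit $j\to\infty$ gives the theorems of Ravenel and of Kuhn and Lloyd.
The intermediate inequalities control torsion.
For instance, the order of the $p$-local cohomology of the fixed point set in a K-theory disk is bounded independently of the cyclic group and of the action.
The result extends to all finite $p$-groups, with a shift of heights which is optimal for abelian groups.
The proof is a specialization argument in a family of formal group laws with a torsion point.
\end{abstract}

\maketitle

\section{Introduction}

Smith \cite{Smith} discovered that the fixed point set of a finite $p$-group $G$ acting on a mod $p$ acyclic finite complex is again mod $p$ acyclic.
Floyd \cite{Floyd} extended this to an inequality for any finite $G$-complex $X$:
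\begin{equation}\label{eq:floyd}
\dim H^*(X^G;\bb F_p)\leq \dim H^*(X;\bb F_p).
\end{equation}
Thus the number of cyclic summands of $H^*(X^G;\bb Z_{(p)})$ is bounded in terms of $X$.

On the other hand, the orders of these summands are not bounded, even when the homotopy type of $X$ is fixed (see Remark \ref{rmk:unbounded}).
One may hope that a finer cohomology theory tells us when a bound exists.

Let $K(n)$ be the $n$-th Morava K-theory at $p$, with $K(0)=H\bb Q$.
For a based finite complex $Y$, we write $\kappa_n(Y)$ for the rank of the reduced group $K(n)^*(Y)$.
Ravenel \cite[Theorem 2.11]{Rav84} proved $\kappa_n(Y)\leq\kappa_{n+1}(Y)$.
The analogue of Smith's theorem for Morava K-theories governs the Balmer spectrum of finite $G$-spectra.
It was obtained for a group of order $p$ by Strickland and by Balmer and Sanders \cite{BS}, and for abelian groups by Barthel, Hausmann, Naumann, Nikolaus, Noel and Stapleton \cite{BHNNNS}.
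Kuhn and Lloyd deduced the corresponding inequality.
To state it, let $H$ be a subgroup of a finite $p$-group $G$, and let $r_+(G,H)$ be the least length of a chain
\begin{equation}\label{eq:chain}
H=G_0\lhd G_1\lhd\cdots\lhd G_r=G
\end{equation}
whose successive quotients are cyclic.

\begin{thm}[{\cite[\S 2]{KL}}]\label{thm:KL}
Let $X$ be a based finite $G$-complex and put $r=r_+(G,H)$.
Then $\kappa_n(X^G)\leq\kappa_{n+r}(X^H)$ holds for any $n\geq0$.
\end{thm}

Another proof is given by Balderrama and Kuhn \cite{BK}.
Both (\ref{eq:floyd}) and Theorem \ref{thm:KL} concern theories whose coefficients form a graded field, and neither sees the order of torsion.

There is a natural interpolation between the two statements.
Let $k(n)$ be the connective Morava K-theory, where $k(0)=H\bb Z_{(p)}$ and $v_0=p$.
The reduced cohomology of $Y$ with coefficients in $k(n)/v_n^j$ is a finite $p$-group, and we put
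\[
d_{n,j}(Y)=\log_p\bigl|(k(n)/v_n^j)^*(Y)\bigr|.
\]
Then $d_{n,1}(Y)$ is the total mod $p$ Betti number, and $d_{n,j}(Y)/j$ tends to $\kappa_n(Y)$.
The whole sequence determines the orders of all the $v_n$-torsion summands of $k(n)^*(Y)$.
For $n\geq1$ this amounts to the lengths of all the differentials in the Atiyah--Hirzebruch spectral sequence.

\begin{prob}\label{prob:main}
Does Theorem \ref{thm:KL} hold for $d_{n,j}$, for every $j$ and with the same shift of heights?
In particular, if $X^H$ is $K(n+r)$-acyclic, is the order of $k(n)^*(X^G)$ bounded by that of $k(n+r)^*(X^H)$?
\end{prob}

We do not know of a place where this is stated as a conjecture.
As far as we know, it has not been answered even for trivial actions, where it asks for a refinement of Ravenel's theorem.
For trivial actions the case $j=2$ is a comparison of Margolis homology groups, a subject for which we refer to Palmieri \cite{Pal}.
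The argument of \cite{KL} uses K\"unneth isomorphisms for smash powers, which are not available for $k(n)/v_n^j$ with $j\geq2$.
Our main theorem answers Problem \ref{prob:main} affirmatively.

\begin{thm}[=Theorem \ref{thm:general}]\label{thm:main}
Let $H$ be a subgroup of a finite $p$-group $G$, and let $X$ be a based finite $G$-complex.
For any $r\geq r_+(G,H)$, $n\geq0$ and $j\geq1$, we have
\[
d_{n,j}(X^G)\leq d_{n+r,j}(X^H).
\]
In particular $d_{n,j}(X^G)\leq d_{n+1,j}(X)$ holds if $G$ is cyclic.
\end{thm}

The proof does not use Theorem \ref{thm:KL}.
It reduces to cyclic groups, and that case has four steps:
\begin{enumerate}
\item[Step 1.] A criterion, in terms of formal group laws, for a ring spectrum to compute $d_{n,j}$.
\item[Step 2.] Construction of a family with a torsion point $x$, whose fiber at $x=0$ computes $d_{n+1,j}$.
\item[Step 3.] Specialization of Borel cohomology to $x=0$.
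\item[Step 4.] A second specialization, along $x\mapsto[p](x)$, which lowers the order of the group.
\end{enumerate}

Step 3 follows Borel's proof of (\ref{eq:floyd}) by localization \cite{Borel}.
The principle that inverting the Euler class lowers the height by one is due to Greenlees and Sadofsky \cite{GS} and to Hovey and Sadofsky \cite{HS}.
Torsion points of formal groups are also central in \cite{BHNNNS} and \cite{BK}.
In a different setting, a Smith inequality for the total length of torsion was proved by Shelukhin \cite{Shel} for Floer homology.

Steps 1 and 4 are needed because every $v_i$ is nilpotent in our family.
The formal group law has infinite height at each point, so the height does not identify the generic fiber.
Instead we change the coordinate over a free extension of an Artinian ring.
Moreover $[p](x)$ is nilpotent, so localization removes only the free orbits and not the orbits with intermediate isotropy.
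Step 4 handles those orbits without any further loss of height.

In the last section we deduce bounds for the torsion of fixed point sets.
We also show that the total length of the Atiyah--Hirzebruch differentials of a $K(n+1)$-acyclic finite spectrum grows by a factor greater than $p$ from height $n$ to height $n+1$.
The shift $r_+(G,H)$ is optimal for each $j\geq2$ when $G$ is abelian.
We do not determine the optimal shift for general non-abelian groups.

\section{Preliminaries}

We fix a prime $p$, and all coefficient spectra are $p$-local.
A based finite $G$-complex is a finite $G$-CW complex with a fixed base point.
Cohomology is reduced, and an unbased space is given a disjoint base point.
The function spectrum is denoted by $\Map(-,-)$ and the based Borel construction by $X_{hG}$.
We regard the cyclic group $C_{p^m}$ as a subgroup of $S^1$.
For a $2$-periodic spectrum $\mb M$, put
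\[
\pi_{01}\mb M=\pi_0\mb M\oplus\pi_1\mb M.
\]

We begin with the commutative algebra behind the two specializations.
Let $\Lambda$ be a Noetherian ring and $\fm$ an ideal with $\Lambda/\fm=\bb F_p$.
Let $\mca T$ be the category of finitely generated $\Lambda[[x]]$-modules annihilated by a power of $\fm$.
Any $M\in\mca T$ has a finite filtration whose quotients are $\bb F_p[[x]]$ or $\bb F_p$.
We define $\rk M$ to be the length of $M[x^{-1}]$ over $\Lambda[[x]][x^{-1}]$.
It is the additive function on $\mca T$ with value $1$ on $\bb F_p[[x]]$ and $0$ on $\bb F_p$.

Let $f$ be in $x\fm\Lambda[[x]]$.
Rename the variable acting on $M$ as $y$, and put
\[
f^*M=M[[x]]/(y-f(x))M[[x]].
\]
Since $\Lambda[[x,y]]/(y-f(x))\cong\Lambda[[x]]$, the module $f^*M$ is again in $\mca T$.

\begin{prop}\label{prop:semicont}
Any $M\in\mca T$ satisfies the following:
\begin{enumerate}
\item $\rk M\leq\log_p|M/xM|$.
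\item $\rk M\leq\rk f^*M$.
\end{enumerate}
\end{prop}

\begin{proof}
By the snake lemma, the function $\log_p|M/xM|-\log_p|\ker(x\colon M\to M)|$ is additive.
Its values on $\bb F_p[[x]]$ and $\bb F_p$ are $1$ and $0$.
Hence it equals $\rk M$, which proves (1).

Let $M'\in\mca T$ be the kernel of $y-f(x)$ on $M[[x]]$.
Since $M\mapsto M[[x]]$ is exact, the function $\rk f^*M-\rk M'$ is additive.
If $\fm M=0$, then $y-f(x)$ acts as $y$.
Thus $M=\bb F_p[[y]]$ gives $f^*M=\bb F_p[[x]]$ and $M'=0$, while $M=\bb F_p$ gives $f^*M=M'=\bb F_p[[x]]$.
Hence $\rk f^*M-\rk M'=\rk M$, which proves (2).
\end{proof}

\subsection{Quotients of even ring spectra}

Let $S$ be an $\bb E_\infty$-ring which is even, that is, has no homotopy in odd degrees.
For a finite or infinite sequence $z=(z_1,z_2,\dots)$ in $\pi_0S$, let $S/z$ be the tensor product over $S$ of the cofibers $S/z_i$.
For an $S$-module $\mb M$, put $\mb M/z=\mb M\otimes_SS/z$.
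If $z$ is regular on $\pi_*\mb M$, then $\pi_*(\mb M/z)=\pi_*\mb M/(z)$.

\begin{thm}[\cite{Ang}; see also \cite{Str}, \cite{HW}]\label{thm:quotient}
If $S$ is an even $\bb E_\infty$-ring and $z$ is a regular sequence, then $S/z$ admits the structure of an $\bb E_1$-algebra over $S$.
\end{thm}

Below, an $S$-algebra means an $\bb E_1$-algebra over $S$.
The choice of the multiplication will not matter.

\begin{rmk}\label{rmk:null}
Let $\mb C$ be an $S$-algebra and suppose that $a\in\pi_0S$ maps to zero in $\pi_0\mb C$.
Then $a\colon\mb C\to\mb C$ is null as a map of $S$-modules, since it is obtained from the null map $S\xrightarrow{a}S\to\mb C$ by tensoring with $\mb C$ and multiplying.
\end{rmk}

\subsection{Truncated Morava K-theories}

Let $P=\bigvee_{m\in\bb Z}\Sigma^{2m}MU_{(p)}$ be the periodic complex cobordism spectrum.
It is an even $\bb E_\infty$-ring, and $L=\pi_0P$ carries the universal formal group law over $\bb Z_{(p)}$-algebras.
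We use the following standard facts (see \cite[Chapter 4 and Appendix A2]{RavBook}).

The ring $L$ is a polynomial ring over $\bb Z_{(p)}$ on homogeneous elements $v_i$ $(i\geq1)$ and $b_i$ ($i+1$ is not a power of $p$).
We choose them so that the law $F$ over $L/(b_i)_i$ is the universal $p$-typical law and the $v_i$ become the Araki generators.
With $v_0=p$, this means
\begin{equation}\label{eq:araki}
[p]_F(y)=\sum\nolimits^F_{i\geq0}v_iy^{p^i}.
\end{equation}
For any $P$-module $\mb M$ we have
\[
\pi_*\Map(BS^1_+,\mb M)=(\pi_*\mb M)[[x]],\qquad
\pi_*(\mb M\wedge P)=(\pi_*\mb M)[c_0^{\pm1},c_1,c_2,\dots].
\]
Here $x$ is the Euler class of the standard character, placed in degree $0$.
The series $c(y)=\sum c_iy^{i+1}$ is the isomorphism from the formal group law of the second factor to that of the first.

\begin{dfn}
For $n\geq0$ and $j\geq1$, let $\mb K_{n,j}$ be the quotient of $P$ by all the $b_i$, the $v_i$ with $i\geq0$ and $i\neq n$, and $v_n^j$.
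Put $B_{n,j}=\pi_0\mb K_{n,j}$.
Thus $B_{n,j}=\bb F_p[v_n]/(v_n^j)$ for $n\geq1$, and $B_{0,j}=\bb Z/p^j$.
\end{dfn}

The corresponding quotient of $MU_{(p)}$ is $k(n)/v_n^j$, and $\mb K_{n,j}$ is the wedge of its even suspensions.
Hence any finite spectrum $Y$ satisfies
\begin{equation}\label{eq:periodic}
d_{n,j}(Y)=\length_{B_{n,j}}\pi_{01}\Map(Y,\mb K_{n,j}).
\end{equation}

Up to shifts, $k(n)^*(Y)$ is the sum of $\kappa_n(Y)$ free cyclic modules and of finitely many modules $k(n)^*/(v_n^{e_i})$.
We call the integers $e_i\geq1$ the \emph{exponents} of $Y$ at height $n$.
The long exact sequence of $v_n^j$ gives
\begin{equation}\label{eq:exponents}
d_{n,j}(Y)=j\,\kappa_n(Y)+2\sum_i\min(e_i,j).
\end{equation}

Finally we recall the Gysin sequence.
Let $\chi$ be a character of a compact abelian Lie group $\Gamma$, with unit circle $S(\chi)$ and Euler class $e(\chi)$.
For a based $\Gamma$-complex $X$ and a $P$-module $\mb M$, the Thom isomorphism gives an equivalence of $\Map(B\Gamma_+,P)$-modules
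\begin{equation}\label{eq:gysin}
\Map(X_{h\Gamma},\mb M)/e(\chi)\simeq\Map\bigl((S(\chi)_+\wedge X)_{h\Gamma},\mb M\bigr).
\end{equation}
If $\chi$ is surjective, the right hand side is $\Map(X_{h\ker\chi},\mb M)$.

\section{Lengths and formal group laws}

In this section we show that (\ref{eq:periodic}) remains true when $\mb K_{n,j}$ is replaced by a ring spectrum with a similar formal group law.

\begin{dfn}\label{dfn:type}
Let $B$ be an Artinian local ring and $F$ a $p$-typical formal group law over $B$.
The pair $(B,F)$ is said to be of \emph{type $(n,j)$} if
\begin{itemize}
\item $B$ has length $j$,
\item $v_i=0$ in $B$ for $0\leq i<n$, and
\item the maximal ideal of $B$ is generated by $v_n$ and contains every $v_i$.
\end{itemize}
\end{dfn}

For such a pair, the map $B_{n,j}\to B$ sending $v_n$ to $v_n$ makes $B$ a free $B_{n,j}$-module.
Indeed $v_n^j=0$ in $B$, and the annihilator of $v_n$ is $(v_n^{j-1})$.

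\begin{lem}\label{lem:coordinate}
Let $(B,F)$ be of type $(n,j)$.
Let $F'$ be the formal group law over $B[c_0^{\pm1},c_1,\dots]$ for which $c\colon F'\to F$ is an isomorphism.
Then there exist polynomials $z_0=c_0-1$ and $z_i\in B[c_1,\dots,c_i]$ $(i\geq1)$ with the following properties:
\begin{enumerate}
\item $z_i$ is monic of positive degree in $c_i$.
In particular $C=B[c_0^{\pm1},c_1,\dots]/(z_0,z_1,\dots)$ is a non-zero free $B$-module.
\item The map $L\to C$ classifying $F'$ is the composite $L\to B_{n,j}\to B\to C$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $s=v_n\in B$ and $t_0=1$.
Define $\theta\colon B[c_0^{\pm1},c_1,\dots]\to B[t_1,t_2,\dots]$ by
\[
\theta(c(y))=\sum\nolimits^F_{k\geq0}t_ky^{p^k}.
\]
Then $\theta(c_i)$ involves only the $t_k$ with $p^k\leq i+1$, and $\theta(c_{p^k-1})-t_k$ involves only $t_1,\dots,t_{k-1}$.
Hence $\theta$ identifies $B[c_{p-1},c_{p^2-1},\dots,c_{p^k-1}]$ with $B[t_1,\dots,t_k]$ for each $k$.
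Under this identification, put $z_i=c_i-\theta(c_i)$ if $i+1$ is not a power of $p$.
These elements and $z_0$ generate $\ker\theta$.

Over $B[t_1,t_2,\dots]$ the law $F'$ is $p$-typical by \cite[Lemma A2.1.26]{RavBook}.
Let $v'_i$ be its Araki parameters.
By (\ref{eq:araki}), the equality $c\circ[p]_{F'}=[p]_F\circ c$ reads
\[
\sum\nolimits^F_{i,k}t_k(v'_i)^{p^k}y^{p^{i+k}}=\sum\nolimits^F_{i,k}v_it_k^{p^i}y^{p^{i+k}}.
\]
We compare the coefficients of $y^{p^m}$ by induction on $m$.
The terms with $i+k=m$ enter additively, and all other contributions come from terms with $i+k<m$.
We obtain $v'_i=0$ for $i<n$, $v'_n=s$, and
\[
v'_{n+k}=s\,t_k^{p^n}-s^{p^k}t_k+h_k,\qquad h_k\in B[t_1,\dots,t_{k-1}],
\]
for $k\geq1$.
Modulo $s$ the series $[p]_F$ vanishes, and hence so does $[p]_{F'}$.
Thus every $v'_i$ is divisible by $s$, and we can write $h_k=sg_k$ with $g_k\in B[t_1,\dots,t_{k-1}]$.
Put
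\[
q_k=t_k^{p^n}-s^{p^k-1}t_k+g_k,
\]
so that $v'_{n+k}=sq_k$.
The leading coefficient of $q_k$ in $t_k$ is $1$ if $n\geq1$, and is the unit $1-p^{p^k-1}$ if $n=0$.
Let $z_{p^k-1}$ be $q_k$ divided by this coefficient.

The assertion (1) is now clear.
Over $C$ the law $F'$ is $p$-typical, with $v'_n=s$ and $v'_i=0$ for $i\neq n$.
This is the assertion (2).
\end{proof}

\begin{prop}\label{prop:comparison}
Let $R$ be an even $\bb E_\infty$-algebra over $P$, and let $\mb B$ be an even $R$-algebra such that $\pi_0R\to B=\pi_0\mb B$ is surjective.
Suppose that $B$, with the formal group law induced from $L$, is of type $(n,j)$.
Then any finite spectrum $Y$ satisfies
\[
\length_B\pi_{01}\Map(Y,\mb B)=d_{n,j}(Y).
\]
\end{prop}

\begin{proof}
The $\bb E_\infty$-ring $S=R\wedge P$ is even, with $\pi_0S=(\pi_0R)[c_0^{\pm1},c_1,\dots]$.
Lift each $z_i$ of Lemma \ref{lem:coordinate} to a polynomial over $\pi_0R$ in the same variables which is monic in $c_i$.
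The resulting sequence $z$ is regular both on $\pi_*S$ and on $\pi_*(\mb B\wedge P)$.
By Theorem \ref{thm:quotient},
\[
\mb C=(\mb B\wedge P)\otimes_SS/z
\]
is an even $S$-algebra with $\pi_0\mb C=C$.
It receives a map of $R$-modules $\mb B\to\mb C$ which preserves the unit.

Next we regard $\mb C$ as a $P$-module through the second factor of $S$.
Let $a_1,a_2,\dots$ be the sequence defining $\mb K_{n,j}$.
By Lemma \ref{lem:coordinate} (2) and Remark \ref{rmk:null}, each $a_i$ acts on $\mb C$ by a null map.
Hence any $P$-module map $P/(a_1,\dots,a_{i-1})\to\mb C$ extends to $P/(a_1,\dots,a_i)$.
Starting from the unit and passing to the colimit, we obtain a $P$-module map $\mb K_{n,j}\to\mb C$.

The two maps induce natural $C$-linear homomorphisms
\[
C\otimes_B\pi_*\Map(Y,\mb B)\longrightarrow\pi_*\Map(Y,\mb C)\longleftarrow C\otimes_{B_{n,j}}\pi_*\Map(Y,\mb K_{n,j}).
\]
Since $C$ is free over $B$ and over $B_{n,j}$, all three terms are cohomology theories on finite spectra.
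Both homomorphisms are isomorphisms for spheres, and hence for any $Y$.

Put $M=\pi_{01}\Map(Y,\mb B)$, $M'=\pi_{01}\Map(Y,\mb K_{n,j})$ and $N=\pi_{01}\Map(Y,\mb C)$.
Let $s\in C$ be the common image of $v_n\in B$ and $v_n\in B_{n,j}$.
By flatness, $s^iN/s^{i+1}N$ is a free module over the non-zero commutative ring $C/(s)$.
Its rank equals both $\dim_{B/(v_n)}v_n^iM/v_n^{i+1}M$ and $\dim_{\bb F_p}v_n^iM'/v_n^{i+1}M'$.
Summing over $i$, we see that $M$ and $M'$ have the same length.
Then (\ref{eq:periodic}) completes the proof.
\end{proof}

\section{A family with a torsion point}

In this section and the next, we fix $n\geq0$ and $j\geq1$.
Let $\mb L$ be the quotient of $P$ by all the $b_i$, the $v_i$ with $i\geq0$ and $i\neq n,n+1$, and $v_{n+1}^j$.
It is a $P$-algebra by Theorem \ref{thm:quotient}, and $\mb L/v_n\simeq\mb K_{n+1,j}$.
Writing $s=v_n$ and $w=v_{n+1}$, we have
\[
\Lambda:=\pi_0\mb L=
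\begin{cases}
\bb F_p[s,w]/(w^j)&(n\geq1),\\
\bb Z_{(p)}[w]/(w^j)&(n=0,\ s=p).
\end{cases}
\]
We take $\fm=(s,w)$ in the definition of the category $\mca T$.

Any formal group law satisfies $F(a,b)\equiv a+b$ modulo $ab$.
Hence (\ref{eq:araki}) gives, over $\Lambda$,
\begin{equation}\label{eq:phi}
[p](x)=sx^{p^n}+_Fwx^{p^{n+1}}=x^{p^n}\varphi(x),\qquad
\varphi(x)=s\,\varepsilon(x)+wx^{p^{n+1}-p^n},
\end{equation}
for some $\varepsilon\in1+x\Lambda[[x]]$.
In particular $[p](x)$ lies in $x\fm\Lambda[[x]]$.
Choose a lift $\tilde\varphi\in L[[x]]$ of $\varphi$ with constant term $v_n$, and put
\[
\varphi_m(x)=\tilde\varphi([p^{m-1}](x))\in L[[x]]\qquad(m\geq1).
\]
Then $\varphi_m(0)=v_n$ and $\varphi_{m+1}(x)=\varphi_m([p](x))$.

\begin{dfn}
Put $R_0=\Map(BS^1_+,P)$, so that $\pi_0R_0=L[[x]]$.
For $m\geq1$ and a based finite $C_{p^m}$-complex $X$, define $R_0$-modules by
\[
\mb A_m=\Map(BS^1_+,\mb L)/\varphi_m,\qquad
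\mb N_m(X)=\Map(X_{hC_{p^m}},\mb L)/\varphi_m.
\]
Here $R_0$ acts on the second one through $BC_{p^m}\to BS^1$.
\end{dfn}

Since $L[[x]]$ is a domain, $R_0/\varphi_m$ is an $R_0$-algebra by Theorem \ref{thm:quotient}.
Hence $\mb A_m$ is an $R_0$-algebra and $\mb N_m(X)$ is an $\mb A_m$-module.
The functor $\mb N_m$ sends cofiber sequences to fiber sequences.

\begin{lem}\label{lem:family}
The following hold:
\begin{enumerate}
\item $\mb A_m$ is even, and $A_m:=\pi_0\mb A_m=\Lambda[[x]]/(\varphi_m)$ belongs to $\mca T$.
\item $\pi_{01}\mb N_m(X)$ belongs to $\mca T$ for any based finite $C_{p^m}$-complex $X$.
\item The ring $A_1[x^{-1}]$ with its formal group law is of type $(n,j)$.
\end{enumerate}
\end{lem}

\begin{proof}
The constant term $s$ of $\varphi_m$ is a non-zero divisor in $\Lambda$.
Hence $\varphi_m$ is a non-zero divisor on $\Lambda[[x]]$, and $x$ is a non-zero divisor on $A_m$.
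By (\ref{eq:phi}), $s$ is a multiple of $w$ in $A_m$.
Thus $\fm^jA_m=0$, which proves (1).

By (\ref{eq:gysin}) for the $p^i$-th power character of $S^1$, we have
\begin{equation}\label{eq:orbit}
\mb N_m\bigl((C_{p^m}/C_{p^i})_+\bigr)\simeq\mb A_m/[p^i](x)\qquad(0\leq i\leq m).
\end{equation}
Induction on the cells shows that $\pi_{01}\mb N_m(X)$ is a finitely generated $A_m$-module.
This proves (2).

We have $A_1/(w)=\bb F_p[[x]]$ and $w^j=0$.
Hence $A_1[x^{-1}]$ is an Artinian local ring with maximal ideal $(w)$.
The relation $s\varepsilon=-wx^{p^{n+1}-p^n}$ shows that this ideal is also generated by $s$.
Since $x$ is a non-zero divisor on $A_1$, the proof of Proposition \ref{prop:semicont} (1) gives
\[
\length A_1[x^{-1}]=\rk A_1=\log_p|\Lambda/(s)|=j.
\]
The other conditions in Definition \ref{dfn:type} hold by the definition of $\mb L$.
\end{proof}

\begin{dfn}
For a based finite $C_{p^m}$-complex $X$, put $\rho_m(X)=\rk\pi_{01}\mb N_m(X)$.
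\end{dfn}

\begin{prop}\label{prop:generic}
The following hold:
\begin{enumerate}
\item $\rho_m(X)=\rho_m(X^{C_p})$ for any based finite $C_{p^m}$-complex $X$.
\item $\rho_1(Y)=2d_{n,j}(Y)$ if $C_p$ acts trivially on a based finite complex $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
The complex $X$ is obtained from $X^{C_p}$ by attaching free cells.
By (\ref{eq:orbit}), each of them contributes a shift of $\mb A_m/x$, which vanishes after inverting $x$.
This proves (1).

Put $\mb B=\mb A_1[x^{-1}]$.
It is an algebra over $R=R_0[x^{-1}]$, and it satisfies the assumptions of Proposition \ref{prop:comparison} by Lemma \ref{lem:family}.
The element $[p](x)$ is zero in $\pi_0\mb B$ by (\ref{eq:phi}).
Hence (\ref{eq:orbit}) and Remark \ref{rmk:null} give
\[
\mb N_1(Y)[x^{-1}]\simeq\Map(Y,\mb B/[p](x))\simeq\Map(Y,\mb B)\vee\Sigma\Map(Y,\mb B).
\]
Now (2) follows from Proposition \ref{prop:comparison}.
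\end{proof}

\section{Specialization}

We now apply the two inequalities of Proposition \ref{prop:semicont}.
The first one forgets the action.

\begin{prop}\label{prop:special}
Any based finite $C_{p^m}$-complex $X$ satisfies $\rho_m(X)\leq2d_{n+1,j}(X)$.
\end{prop}

\begin{proof}
Put $Z=S^1_+\wedge_{C_{p^m}}X$.
By (\ref{eq:gysin}) for the inclusion $C_{p^m}\subset S^1$, we have
\[
\Map(X_{hC_{p^m}},\mb L)/x\simeq\Map(Z,\mb L).
\]
Taking the quotient by $x$ is the base change along $R_0\to P$, and this map sends $\varphi_m$ to $v_n$.
Hence
\[
\mb N_m(X)/x\simeq\Map(Z,\mb L)/v_n\simeq\Map(Z,\mb K_{n+1,j}).
\]
Put $M=\pi_{01}\mb N_m(X)$.
Then $M/xM$ embeds in $\pi_{01}(\mb N_m(X)/x)$, and Proposition \ref{prop:semicont} (1) implies $\rho_m(X)\leq d_{n+1,j}(Z)$.
Since $Z$ is the based mapping torus of a generator of $C_{p^m}$, there is a cofiber sequence $X\to Z\to\Sigma X$.
Thus $d_{n+1,j}(Z)\leq2d_{n+1,j}(X)$.
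\end{proof}

The second one compares groups of different orders.

\begin{prop}\label{prop:inflation}
Let $m\geq1$ and let $Y$ be a based finite $C_{p^m}$-complex.
Regard $Y$ also as a $C_{p^{m+1}}$-complex through the $p$-th power map $C_{p^{m+1}}\to C_{p^m}$.
Then $\rho_m(Y)\leq\rho_{m+1}(Y)$.
\end{prop}

\begin{proof}
Let $\Gamma=C_{p^m}\times S^1$ act on $Y$ through the first factor.
Put $R_2=\Map((BS^1\times BS^1)_+,P)$, and write $\pi_0R_2=L[[y,x]]$ where $y$ and $x$ come from the first and the second factor respectively.
Consider the $R_2$-module
\[
\mb N=\Map(Y_{h\Gamma},\mb L)/\varphi_m(y)\simeq\Map(BS^1_+,\mb N_m(Y)).
\]
If $M=\pi_{01}\mb N_m(Y)$, then $\pi_{01}\mb N=M[[x]]$.

The character $\chi(c,z)=cz^{-p}$ of $\Gamma$ is surjective.
Its kernel is identified with $C_{p^{m+1}}$ by $z\mapsto(z^p,z)$, and it acts on $Y$ as in the statement.
The inclusion of $\ker\chi$ in $S^1\times S^1$ factors through the homomorphism $S^1\to S^1\times S^1$ given by the same formula.
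Hence $R_2$ acts on $\Map(Y_{h\ker\chi},\mb L)$ through a map $R_2\to R_0$ with $y\mapsto[p](x)$ and $x\mapsto x$.
This map sends $\varphi_m(y)$ to $\varphi_{m+1}(x)$.
Therefore (\ref{eq:gysin}) gives
\[
\mb N/e(\chi)\simeq\mb N_{m+1}(Y).
\]
The Euler class $e(\chi)=y-_F[p](x)$ is a unit multiple of $y-[p](x)$.
Thus $[p]^*M$ is a $\Lambda[[x]]$-submodule of $\pi_{01}\mb N_{m+1}(Y)$.
Proposition \ref{prop:semicont} (2) now gives
\[
\rho_m(Y)=\rk M\leq\rk\,[p]^*M\leq\rho_{m+1}(Y).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:general}
Let $H$ be a subgroup of a finite $p$-group $G$, and let $X$ be a based finite $G$-complex.
For any $r\geq r_+(G,H)$, $n\geq0$ and $j\geq1$, we have $d_{n,j}(X^G)\leq d_{n+r,j}(X^H)$.
\end{thm}

\begin{proof}
Suppose first that $G=C_{p^m}$ with $m\geq1$.
We claim that
\begin{equation}\label{eq:lower}
2d_{n,j}(X^G)\leq\rho_m(X).
\end{equation}
For $m=1$ this is Proposition \ref{prop:generic}.
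For $m\geq2$, the action on $Y=X^{C_p}$ factors through the $p$-th power map onto $C_{p^{m-1}}$, and its fixed point set is $X^G$.
By induction on $m$, Proposition \ref{prop:inflation} and Proposition \ref{prop:generic} (1), we obtain
\[
2d_{n,j}(X^G)\leq\rho_{m-1}(Y)\leq\rho_m(Y)=\rho_m(X).
\]
Combining (\ref{eq:lower}) with Proposition \ref{prop:special}, we see $d_{n,j}(X^G)\leq d_{n+1,j}(X)$.
The same inequality for the trivial group follows by letting $C_p$ act trivially.

In general, choose a chain (\ref{eq:chain}) of length $r$ with cyclic, possibly trivial, quotients.
Then $X^{G_{i-1}}$ is a based finite $G_i/G_{i-1}$-complex with fixed point set $X^{G_i}$.
Applying the cyclic case $r$ times completes the proof.
\end{proof}

\begin{rmk}
The case $j=1$ gives (\ref{eq:floyd}).
Dividing by $j$ and letting $j\to\infty$, we recover Theorem \ref{thm:KL} by (\ref{eq:exponents}).
\end{rmk}

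\section{Torsion of fixed point sets}

For a finite spectrum $Y$, let $\tau_n(Y)=\sum_ie_i$ be the sum of the exponents at height $n$.
The $v_n$-power torsion subgroup of $k(n)^*(Y)$ has order $p^{\tau_n(Y)}$.
Put $\beta(Y)=\dim H^*(Y;\bb F_p)$.

\begin{cor}\label{cor:torsion}
Keep the notation of Theorem \ref{thm:general}.
If $\kappa_n(X^G)=\kappa_{n+r}(X^H)$, then $\tau_n(X^G)\leq\tau_{n+r}(X^H)$.
In particular, if $X^H$ is $K(n+r)$-acyclic, then
\[
|k(n)^*(X^G)|\leq|k(n+r)^*(X^H)|<\infty.
\]
\end{cor}

\begin{proof}
Take $j$ larger than all the exponents and use (\ref{eq:exponents}).
If $\kappa_{n+r}(X^H)=0$, then $d_{n,j}(X^G)$ is bounded in $j$, so that $\kappa_n(X^G)=0$ as well.
\end{proof}

For $n=0$ and a cyclic group $G$ acting on a $K(1)$-acyclic complex $X$, the corollary says that $|H^*(X^G;\bb Z_{(p)})|\leq|k(1)^*(X)|$.
The right hand side depends neither on $G$ nor on the action.

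\begin{rmk}\label{rmk:unbounded}
The assumption on the ranks cannot be dropped.
Let $V=\bb R^2\oplus\bb C$, where $C_p$ acts on $\bb C$ by the standard character.
The sphere $S^V$ has an equivariant self-map of degree $p^N$ in a trivial coordinate.
Modifying it on a free orbit of top cells changes the underlying degree by any multiple of $p$.
Hence for each $N\geq1$ there is a self-map of degree $p$ whose degree on the fixed point set is $p^N$.
Its mapping cone is a mod $p$ Moore space whose fixed point set is a mod $p^N$ Moore space.
\end{rmk}

Kuhn and Lloyd \cite[\S 2]{KL} observed that the fixed point set of an involution on the Wu manifold $W=SU(3)/SO(3)$ is a rational homology sphere.
Floyd's inequality allows one cyclic $2$-torsion summand of any order.
We can now bound this order.

\begin{cor}
Let a cyclic $2$-group $G$ act on $W$ so that $W$ is a finite $G$-complex, for instance smoothly.
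Then the $2$-primary torsion subgroup of the integral cohomology of $W^G$ has order at most $2$.
\end{cor}

\begin{proof}
The mod $2$ cohomology of $W_+$ has the basis $1,w_2,w_3,w_2w_3$, and $Q_1w_2=w_2w_3$.
This gives the only Atiyah--Hirzebruch differential at height $1$.
Hence $\kappa_1(W_+)=2$ and $\tau_1(W_+)=1$.
We may assume that $W^G$ is not empty, so that $1\leq\kappa_0(W^G_+)\leq2$.
Since $\chi(W^G)\equiv\chi(W)=0$ modulo $2$, we have $\kappa_0(W^G_+)=2$.
Then Corollary \ref{cor:torsion} gives $\tau_0(W^G_+)\leq1$.
\end{proof}

The bound is attained.
If $W$ is realized as the symmetric matrices in $SU(3)$, then complex conjugation fixes the disjoint union of a point and $\bb RP^2$.

Next we compare the exponents themselves.
Let $a_1^n(Y)\leq a_2^n(Y)\leq\cdots$ be the list consisting of two copies of each exponent at height $n$ and of $\kappa_n(Y)$ copies of $\infty$.
It has $\beta(Y)$ entries.

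\begin{cor}\label{cor:majorization}
Keep the notation of Theorem \ref{thm:general}, and suppose that $\beta(X^G)=\beta(X^H)=\beta$.
Then, for $1\leq l\leq\beta$,
\[
\sum_{i\leq l}a^n_i(X^G)\leq\sum_{i\leq l}a_i^{n+r}(X^H).
\]
In particular, for any finite spectrum $Y$, the sums $\sum_{i\leq l}a_i^n(Y)$ are non-decreasing in $n$.
\end{cor}

\begin{proof}
By (\ref{eq:exponents}) we have $d_{n,j}=\sum_i\min(a^n_i,j)$.
Hence
\[
\sum_{i\leq l}a_i^n=\sup_{j\geq1}\bigl(d_{n,j}-(\beta-l)j\bigr),
\]
and Theorem \ref{thm:general} gives the first assertion.
For the second, apply it to the trivial action on a finite complex representing a suspension of $Y$.
\end{proof}

For $n\geq1$, the Postnikov tower of $k(n)$ is its $v_n$-adic tower.
Thus each exponent $e$ corresponds to one differential of length $e(2p^n-2)+1$ in the Atiyah--Hirzebruch spectral sequence for $K(n)^*(Y)$.
Let $\lambda_n(Y)$ be the sum of these lengths.

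\begin{cor}
Let $n\geq1$ and let $Y$ be a $K(n+1)$-acyclic finite spectrum with $\beta(Y)>0$.
Then $\lambda_{n+1}(Y)>p\,\lambda_n(Y)$.
\end{cor}

\begin{proof}
By Corollary \ref{cor:torsion} for a trivial action, $Y$ is $K(n)$-acyclic and $\tau_n\leq\tau_{n+1}$.
There are $\beta/2$ exponents at each of the two heights.
Hence $\lambda_i=(2p^i-2)\tau_i+\beta/2$ for $i=n,n+1$, and $\tau_n\geq\beta/2$.
Therefore
\[
\lambda_{n+1}-p\lambda_n\geq(2p-2)\tau_n-(p-1)\beta/2\geq(p-1)\beta/2>0.\qedhere
\]
\end{proof}

Finally we check the optimality of the shift, using the lens spaces of \cite{KL}.

\begin{prop}
Let $H$ be a proper subgroup of a finite abelian $p$-group $G$, and put $r=r_+(G,H)$.
For each $n\geq0$ there exists a based finite $G$-complex $X$ such that, for any $j\geq2$,
\[
d_{n+r-1,j}(X^H)<d_{n,j}(X^G)=d_{n+r,j}(X^H).
\]
\end{prop}

\begin{proof}
Let $L_m=S^{2m-1}/C_p$.
By the Gysin sequence, $k(i)^*(L_{m+})$ is computed by the multiplication by $v_ix^{p^i}$ on $k(i)^*[x]/(x^m)$.
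Hence all the exponents are $1$, and
\begin{equation}\label{eq:lens}
d_{i,j}(L_{m+})=2m+2(j-1)\min(m,p^i).
\end{equation}
Since $r$ is the rank of $G/H$, this group has a quotient $E\cong(C_p)^r$.
Let $U$ be the sum of $p^n$ copies of the complex regular representation of $E$.
Put $X=(S(U)/C_p)_+$, where $C_p$ acts by scalars.
Then $X^H=(L_{p^{n+r}})_+$, while $X^G$ consists of the base point and one copy of $L_{p^n}$ for each of the $p^r$ characters of $E$.
By (\ref{eq:lens}), both $d_{n,j}(X^G)$ and $d_{n+r,j}(X^H)$ equal $2jp^{n+r}$.
On the other hand $d_{n+r-1,j}(X^H)=2p^{n+r}+2(j-1)p^{n+r-1}$, which is smaller for $j\geq2$.
\end{proof}

\end{document}
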